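\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\Dn}{\mathbb{D}_n}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ab}{\overline{a}}

\title{\bf Efficient mediation analysis with competing events when trial participants infect one another}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mediation analyses of vaccine trials treat participants as independent, although the endpoint is contagious. We remove this assumption. An infected participant may change the hazards of all others in any bounded way, through an unobserved network, and only one epidemic is observed. The target is the effect on a participant exposed to that epidemic. We show that, up to an explicit rank-one term, the empirical process of the trial is a multiple of the conditional expectation of an i.i.d.\ empirical process. Maximal inequalities for independent data therefore survive contagion. For randomly sampled participants, a law of large numbers for the trial implies Donsker's theorem with the usual covariance. We then determine the minimax rate for the mediation, direct, and competing effects in continuous time with censoring. With smoothness $\beta$ in $d$ covariates and mediator coordinates, it is $n^{-1/2}+n^{-2\beta/(2\beta+d)}$, up to a logarithmic factor in the second term. For $\beta>d/2$, under the same sampling conditions, a one-step estimator attains the efficiency bound for independent data and the usual Wald interval is asymptotically exact. For $\beta<d/2$, no estimator is uniformly root-$n$ consistent.
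\end{abstract}

\section{Introduction}
\subsection{Mediation analysis; vaccine trials}
An immune correlates study asks how much of a vaccine's protection runs through a measured immune response. \citet{deng} treat this question for a first infection that may be of several competing types. They split the effect on a type-specific risk into mediation, direct, and competing effects. They also construct efficient estimators, provided that the nuisance functions can be learned at rate $o_P(n^{-1/4})$.

Their analysis takes participants to be independent and free of interference. For an infectious endpoint, both properties fail when one participant can infect another \citep{halloran}. The usual defense is that participants form a small part of the population at risk \citep{ashby,codi}. That defense is unavailable when a trial enrolls much of a community, or recruits along a sexual network. A single infection can then alter the exposure of everyone else. The usual argument for cross-fitting is also unavailable, because the folds infect one another.

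\subsection{Causal inference in the presence of contagion}
Most existing theory restricts the interference. \citet{hudgens} confine it to separate groups. \citet{savje} allow unknown interference. Their root-$n$ rate requires each unit to be linked by interference to a bounded number of others on average, and they show that conventional variance estimators can fail. In an epidemic that number can equal $n$. Other work assumes anonymous interference between neighbors in a random graph \citep{li}, monotone effects \citep{choi}, or an observed shared state \citep{hays}.

Two strands are closest to ours. Counting-process martingales tolerate random predictable intensities \citep{aalen}, and have long been used to fit transmission models \citep{rhodes}. \citet{caiA,caiB} index potential outcomes by the infection history of others, and use the history that would occur if a given person could not transmit. They obtain nonparametric identification from independent partnerships or clusters. We borrow both of their devices. To our knowledge, neither strand provides a general empirical process theory, or minimax theory for nonlinear causal functionals, from one epidemic with unspecified transmission.

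\subsection{Our contribution}
Our structural assumption is that participants do not affect others before their own first infection. We make three contributions.

First, we reduce a trial with contagion to an independent sample (Theorem~\ref{thm:red}). The reduction is exact in finite samples and holds on any fixed network. It gives a Donsker theorem (Theorem~\ref{thm:don}), and it is not specific to mediation.

Second, we estimate all the decomposed effects of \citet{deng} without modeling transmission (Theorem~\ref{thm:rate}). The usual standard errors are asymptotically exact for randomly sampled participants (Theorem~\ref{thm:an}). On a fixed network they give valid intervals after an explicit widening (Theorem~\ref{thm:fixed}).

Third, we show that the rate is optimal up to logarithms (Theorem~\ref{thm:low}). With independent data, higher-order estimators of bilinear functionals reach the root-$n$ rate at half the smoothness that the $n^{-1/4}$ condition demands \citep{laurent,robins}. Under contagion no such improvement is possible.

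\section{Decomposing the effect under contagion}
\subsection{Notation}\label{sec:not}
Calendar time runs over $(0,1]$. We condition on the environment, which includes any fixed contact network and all randomness external to the participants. Participant $i$ carries a variable $\omega_i\sim\mu_i$, and $\omega_1,\ldots,\omega_n$ are independent. This variable contains the covariates $X$, the treatment $A\in\{0,1\}$, the mediator $M$, and all unmeasured personal attributes and noise. All spaces are standard Borel and all maps are measurable.

A \emph{history} $h$ is a set of triples $(l,t_l,\omega_l)$ with distinct labels $l$, recording who was infected and when. Let $h_{<s}$ consist of the triples with $t_l<s$. Under history $h$, participant $i$ has a potential first infection time $T_i(\omega,h)\in(0,1]\cup\{\infty\}$ and a potential record $O_i(\omega,h)$. The record may be censored.

\begin{assumption}[Nonanticipation]\label{ass:1}
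If $T_i(\omega,h)\le s\le1$ and $h'_{<s}=h_{<s}$, then $T_i(\omega,h')=T_i(\omega,h)$ and $O_i(\omega,h')=O_i(\omega,h)$.
\end{assumption}

The trial unfolds from $h=\emptyset$. At each step, compute $T_i(\omega_i,h)$ for all participants not yet in $h$. If the minimum is finite, add everyone who attains it; otherwise stop. By Assumption~\ref{ass:1}, the successive minima increase strictly. Call the final history $H$, and put $T_i=T_i(\omega_i,H)$ and $O_i=O_i(\omega_i,H)$. We observe only $O_1,\ldots,O_n$, with empirical measure $\Pn$.

For $\omega\sim\mu_i$ and fixed $h$, let $P_i^h$ be the law of $O_i(\omega,h)$, and let $S_i^h$ be the probability that $T_i(\omega,h)=\infty$.

\begin{assumption}[Positivity and domination]\label{ass:2}
There are a probability measure $Q$ and a constant $K$, not depending on $n$, such that $P_i^h\le K S_i^h\,Q$ for all $i$ and $h$.
\end{assumption}

In particular $S_i^h\ge1/K$. Everything other than $Q$ and $K$ may change with $n$.

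For example, let an infection of type $j$ occur when its cumulative hazard reaches a personal exponential threshold \citep{sellke}. Let the hazard at time $s$ be \emph{any} uniformly bounded function of $i$, $s$, the participant's attributes, and $h_{<s}$. Both assumptions then hold, provided that the laws of $(X,A,M)$ and the censoring time have bounded densities with respect to a common law. The bound concerns the total force of infection on one person. It does not limit how many people can affect that person, or how many that person can affect. Treatment and mediator may alter infectiousness, strains may compete, and behavior may respond to case counts.

We speak of \emph{random sampling} when $\mu_i$, $T_i(\cdot,\cdot)$, and $O_i(\cdot,\cdot)$ do not depend on $i$. A participant's location, household, or latent network position is then part of $\omega_i$. The records can still be strongly dependent.

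\subsection{The target law and the decomposed effects}
Define
\begin{equation}\label{eq:target}
w_i=\frac{\one(T_i=\infty)}{S_i^H},\qquad P^*=\frac{\sum_i w_iP_i^H}{\sum_i w_i},
\end{equation}
with $P^*=P_1^H$ if every $w_i$ is zero. Under random sampling the weights cancel, and $P^*$ is simply \emph{the law of one more participant exposed to the realized epidemic}. Lemma~\ref{lem:cav} interprets the general case. Let $H^{(i)}$ be the history of the trial run without participant $i$.

\begin{lemma}\label{lem:cav}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, $O_i=O_i(\omega_i,H^{(i)})$, $w_iP_i^H=w_iP_i^{H^{(i)}}$, and $E(w_i\mid\omega_l,\,l\ne i)=1$.
\end{lemma}

Thus $P_i^{H^{(i)}}$ describes how participant $i$ responds to their own treatment and mediator when all other $\omega_l$ are held fixed, with all feedback included. The law $P^*$ averages these individual laws, using weights that have conditional mean one before normalization.

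From now on the record for the mediation problem is $O=(Z,A,U,\Delta)$, where $Z=(X,M)$ and $U\in(0,1]$ is the follow-up time. We set $\Delta=j\in\{1,\ldots,J\}$ for a first infection of type $j$, and $\Delta=0$ for censoring. Those who finish the study uninfected and uncensored have $(U,\Delta)=(1,\infty)$. Fix a type $k$ and a time $t\in(0,1]$. For a law $P$ with type-specific cumulative hazards $\Lambda_j(s;a,z)$, and for $\ab=(a_0,\ldots,a_J)\in\{0,1\}^{J+1}$, put
\begin{equation}\label{eq:theta}
\theta^{\ab}(P)=\iint\int_0^t\exp\Big\{-\sum_{j=1}^J\Lambda_j(s;a_j,z)\Big\}\,d\Lambda_k(s;a_k,z)\,dP(m\mid a_0,x)\,dP(x).
\end{equation}
Start from $\ab=(0,\ldots,0)$ and switch to $1$ first $a_0$, then $a_k$, and then the remaining coordinates. The three successive differences of $\theta^{\ab}(P^*)$ are the mediation effect (NME), the direct effect (NDE), and the competing effect (NCE).

Given the trial, $P^*$ is the law of an experiment without interference: choose $i$ with probability proportional to $w_i$, draw a new $\omega\sim\mu_i$, and expose this person to the fixed history $H$. Suppose that this experiment satisfies ignorability of treatment, noninformative censoring, positivity, consistency, and either sequential ignorability or dismissible components (Assumptions~1--3 of \citealp{deng}). Their Theorems~1 and~3 then identify the natural or separable counterfactual risk as $\theta^{\ab}(P^*)$. These conditions are needed only to interpret \eqref{eq:theta}, and our proofs do not use them.

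\section{Reduction to independent sampling}
Let $\Gn=\sqrt n(\Pn-P^*)$. The records are dependent, and the centering $P^*$ depends on all of them. The key objects are the signed measures
\[
D_i=\delta_{O_i}-w_iP_i^H .
\]
They need not be independent, but their multilinear moments are those of independent centered variables.

\begin{lemma}\label{lem:mult}
Suppose that Assumption~\ref{ass:1} holds and $\inf_{i,h}S_i^h>0$. For all complex numbers $c_i$ and bounded complex functions $f_i$,
\[
E\prod_{i=1}^n(c_i+D_if_i)=\prod_{i=1}^nc_i .
\]
\end{lemma}

Bounded real variables with this property form a multiplicative system, and such systems can be compared with independent two-valued variables \citep{karagulyan}. Theorem~\ref{thm:red} uses a measure-valued version of that idea. A different coupling under a bounded density ratio appears in smoothed online learning \citep{haghtalab}. Expectations of suprema are outer expectations where necessary.

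\begin{theorem}[Reduction]\label{thm:red}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, the probability space can be enlarged to carry an i.i.d.\ sample $O_1',\ldots,O_n'$ from $Q$ whose empirical process $\Gn'$ satisfies
\begin{equation}\label{eq:red}
\Gn f=K\,E(\Gn'f\mid\omega_1,\ldots,\omega_n)-\zeta_n\,(P^*-Q)f
\end{equation}
for all bounded $f$. Here $\zeta_n=n^{-1/2}\sum_i(1-w_i)$ and $E\zeta_n^2\le K$. Consequently, for every $n$ and every class $\cF$ of bounded functions,
\begin{equation}\label{eq:max}
E\sup_{f\in\cF}(\Gn f)^2\le4K^2\,E\sup_{f\in\cF}(\Gn'f)^2 .
\end{equation}
\end{theorem}

No feature of the transmission mechanism other than $K$ and $Q$ enters \eqref{eq:max}. For a limit distribution we need one more condition.

\begin{assumption}[Law of large numbers]\label{ass:3}
There is a nonrandom law $P$ such that $\Pn f\to Pf$ in probability for every bounded $f$.
\end{assumption}

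No rate is required, and $P$ may depend on the environment on which we have conditioned.

\begin{theorem}[Donsker's theorem under contagion]\label{thm:don}
Let Assumptions~\ref{ass:1} and~\ref{ass:2} hold, and let $\cF$ be a uniformly bounded $Q$-Donsker class.
\begin{enumerate}
\item[(i)] If $\widehat f,\widehat g\in\cF$ are random and $Q(\widehat f-\widehat g)^2=o_P(1)$, then $\Gn(\widehat f-\widehat g)=o_P(1)$.
\item[(ii)] Under random sampling and Assumption~\ref{ass:3}, $\Gn$ converges weakly in $\ell^\infty(\cF)$ to the centered Gaussian process with covariance $P(fg)-Pf\,Pg$.
\end{enumerate}
\end{theorem}

The covariance is exactly that of independent data. The extra variability of the epidemic lies in $P^*-P$, which may be much larger than $n^{-1/2}$, and it moves the estimator and the estimand together.

\begin{remark}[Role of Assumption~\ref{ass:3}]
This assumption cannot be dropped from (ii). Let $A$ be a fair coin, and let each participant be infected at time $1/2$ with probability $1/2$. If most of these cases are vaccinated, infect each remaining participant at time $1$ with probability $1/2$; otherwise infect no one else. For $f=(2A-1)\one(T<\infty)$, the limit of $\Gn f$ is $N_1+N_2\one(N_1>0)$, with $N_1$ and $N_2$ independent centered normal variables. This limit is not normal.
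\end{remark}

\section{Efficient estimation and inference}
\subsection{Counterfactual risks and decomposed effects}
Let $Z\in[0,1]^d$, with $M$ as its last coordinate. For $j=0,\ldots,J$, let $g_{a,j}(s,z)$ be the subdensity of $(U,Z)$ on $\{A=a,\Delta=j\}$. Let $g_{a,\infty}(z)$ be the subdensity of $Z$ on $\{A=a,\Delta=\infty\}$. For $\beta,L,c>0$, the convex model $\cP$ consists of the laws with
\[
\sup_s\|g_{a,j}(s,\cdot)\|_{C^\beta}\le L,\qquad\|g_{a,\infty}\|_{C^\beta}\le L,\qquad g_{a,\infty}\ge c,
\]
where $C^\beta$ is the H\"older space. We impose no smoothness in time, since hazards may jump at every infection.

Let $\mathcal T_n$ be the class of all trials that satisfy Assumption~\ref{ass:1} and have $P_i^h\in\cP$ for all $i$ and $h$. For these trials $P^*\in\cP$. Assumption~\ref{ass:2} holds with $K=L(J+2)/c$ and with $Q$ uniform, meaning that $(A,\Delta)$ and $Z$ are independent and uniform, and $U$ is conditionally uniform unless $\Delta=\infty$.

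Fix $\ab$ and write $\theta=\theta^{\ab}$. Let $G_{a,j}(s,z)=\int_0^sg_{a,j}(u,z)\,du$, and define
\begin{gather*}
R_a(s,z)=g_{a,\infty}(z)+\sum_{j=0}^J\{G_{a,j}(1,z)-G_{a,j}(s,z)\},\qquad p_a(x)=\int R_a(0,z)\,dm,\\
\Lambda_j(s,z)=\int_0^s\frac{dG_{a_j,j}}{R_{a_j}},\qquad\Lambda=\sum_{j=1}^J\Lambda_j,\qquad F(s,z)=\int_0^se^{-\Lambda}\,d\Lambda_k .
\end{gather*}
With $p=p_0+p_1$ and $\rho(z)=R_{a_0}(0,z)p(x)/p_{a_0}(x)$, we have $\theta(P)=\int\rho(z)F(t,z)\,dz$. Put
\[
\overline F(x)=\int\frac{R_{a_0}(0,z)}{p_{a_0}(x)}F(t,z)\,dm,\qquad
b_j(s,z)=\rho(z)\,\frac{\one(j=k)e^{-\Lambda(s,z)}-F(t,z)+F(s,z)}{R_{a_j}(s,z)} .
\]
In this notation, the efficient influence function for independent data \citep[Lemma~1]{deng} is
\begin{align}
\varphi_P(O)={}&\sum_{j=1}^J\one(A=a_j)\Big\{\one(\Delta=j,U\le t)\,b_j(U,Z)-\int_0^{t\wedge U}b_j(s,Z)\,d\Lambda_j(s,Z)\Big\}\notag\\
&+\one(A=a_0)\frac{p(X)}{p_{a_0}(X)}\{F(t,Z)-\overline F(X)\}+\overline F(X)-\theta(P).\label{eq:eif}
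\end{align}

Our estimator has two steps and does not split the sample. Let $\Pi_q$ be the orthogonal projection in $L_2([0,1]^d)$ onto functions that are polynomials of degree less than $\beta$ on each dyadic cube of side $2^{-q}$. On a function of $O$, it acts on the argument $Z$. Let $q_n=\lceil(\log_2n)/(2\beta+d)\rceil$, and let $(e_b)$ be an orthonormal basis of the range of $\Pi_{q_n}$. Let $\mathcal I_l$ be the partition of $(0,1]$ into $2^l$ equal intervals. For a signed measure $D$, define
\[
\cN_l(D)^2=\sum_{a,\delta,b}\ \sum_{I\in\mathcal I_l}\big[D\{\one(A=a,\Delta=\delta,U\in I)\,e_b(Z)\}\big]^2,\qquad
\cN(D)=\sum_{l=0}^{\lceil\log_2n\rceil}(1+l)\,\cN_l(D).
\]
First choose $\widehat P\in\cP$ that minimizes $\cN(\Pn-\widehat P)$ to within $1/n$. Only finitely many bounded coordinates enter $\cN$, so the choice can be made measurably from a finite net. Then set
\[
\widehat\theta=\theta(\widehat P)+(\Pn-\widehat P)\,\Pi_{q_n}\varphi_{\widehat P}.
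\]

\begin{theorem}[Rate of convergence]\label{thm:rate}
There is a constant $C=C(\beta,d,J,L,c)$ such that, for $n\ge2$,
\[
\sup_{\mathcal T_n}E|\widehat\theta-\theta(P^*)|\le C\big\{n^{-1/2}+n^{-2\beta/(2\beta+d)}(\log n)^4\big\}.
\]
\end{theorem}

\begin{theorem}[Asymptotic normality]\label{thm:an}
Let $\beta>d/2$. For any sequence of trials in $\mathcal T_n$ that satisfies Assumption~\ref{ass:3} with $P\in\cP$,
\[
\sqrt n\{\widehat\theta-\theta(P^*)\}=\Gn\varphi_P+o_P(1),\qquad\widehat\sigma^2:=\Pn\varphi_{\widehat P}^2=P\varphi_P^2+o_P(1).
\]
Under random sampling, $\sqrt n\{\widehat\theta-\theta(P^*)\}\xrightarrow{d}N(0,P\varphi_P^2)$. The same statements hold for NME, NDE, and NCE, with the corresponding differences of influence functions.
\end{theorem}

The limiting variance is the efficiency bound for independent data. When it is positive, the interval $\widehat\theta\pm z_{1-\alpha/2}\widehat\sigma/\sqrt n$ covers $\theta(P^*)$ with probability tending to $1-\alpha$ under random sampling.

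\subsection{Optimality}
\begin{theorem}[Minimax lower bound]\label{thm:low}
Let $J\ge2$, $L\ge1/t$, and $c\le1/16$. Let $\tau$ be any one of NME, NDE, and NCE. There is a constant $c'=c'(\beta,d)>0$ such that
\[
\inf_{\widehat\tau}\ \sup_{\mathcal T_n}E|\widehat\tau-\tau(P^*)|\ge c'\big\{n^{-1/2}+n^{-2\beta/(2\beta+d)}\big\}.
\]
The bound holds even under random sampling, with $1{:}1$ randomization and no censoring.
\end{theorem}

The rate $n^{-2\beta/(2\beta+d)}$ is the product of two nonparametric regression rates. It is $o(n^{-1/2})$ exactly when each factor is $o(n^{-1/4})$. Apart from the boundary $\beta=d/2$, the familiar $n^{-1/4}$ condition therefore marks the limit of root-$n$ estimation in these models, for every estimator.

Contagion is the source of this obstruction. In the family used in the proof, each effect is an affine function of the integrated product of two subdensities. With independent data, such a product is root-$n$ estimable for $\beta>d/4$ \citep{laurent}. Under contagion, late hazards can follow the sampling noise among early cases, and this cannot be told apart from hazards that follow the true mediator distribution.

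\section{Extension to a fixed contact network}
Theorems~\ref{thm:red} and~\ref{thm:rate}, and the expansion in Theorem~\ref{thm:an}, already allow participants to occupy fixed positions in a network. The weights in \eqref{eq:target} then contribute to the variance, but their contribution has a simple bound.

\begin{theorem}\label{thm:fixed}
Let Assumptions~\ref{ass:1}--\ref{ass:3} hold, and suppose that $S_i^h\ge s_0>0$ for all $n$, $i$, and $h$. Let $f$ be bounded, with $Pf=0$ and $\sigma^2=Pf^2>0$. For every $x>0$,
\[
\limsup_{n\to\infty}\Pr\big(|\Gn f|>x\sigma/\sqrt{s_0}\big)\le2e^{-x^2/2}.
\]
If also $n^{-1}\sum_i(D_if)^2$ converges in probability to a constant $v$, then $\Gn f\xrightarrow{d}N(0,v)$ and $v\le\sigma^2/s_0$.
\end{theorem}

In the setting of Theorem~\ref{thm:an}, the interval $\widehat\theta\pm\widehat\sigma\{2\log(2/\alpha)/(ns_0)\}^{1/2}$ is thus asymptotically valid on any network. When the variance converges, it suffices to widen the Wald interval by the factor $s_0^{-1/2}$. If no participant's risk of infection exceeds $10\%$, this is a widening of less than $6\%$.

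\section{Discussion}
Efficient mediation analysis of a time to first infection does not require independent participants. The competing-events formulation matters here. By stopping at the first infection of \emph{any} type, it ensures that each record is settled before its owner can influence the epidemic.

The results have several limits. They concern effects on a participant in the epidemic that occurred, and do not address herd effects or a different epidemic. They exclude interference before infection, such as a change in a partner's behavior after vaccination. They also leave the identification assumptions of \citet{deng} in place. In particular, unmeasured differences in exposure remain a common cause of the event types, so the causal reading of the split between NDE and NCE still calls for a sensitivity analysis. We have not settled the logarithmic factor in Theorem~\ref{thm:rate}, and hence the root-$n$ question at $\beta=d/2$. Finally, our estimator uses $(\beta,L,c)$, and we have not studied it numerically.

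\appendix
\section*{Supplementary material}

\section{Proofs of Lemmas~\ref{lem:cav} and~\ref{lem:mult}}
\begin{proof}[Proof of Lemma~\ref{lem:cav}]
The constructions with and without participant $i$ agree until the step at which $i$ is added. Hence $H=H^{(i)}$ if $T_i=\infty$, and $H_{<T_i}=H^{(i)}_{<T_i}$ otherwise. By Assumption~\ref{ass:1}, $T_i=T_i(\omega_i,H^{(i)})$ and $O_i=O_i(\omega_i,H^{(i)})$ in both cases. It follows that $w_iP_i^H=w_iP_i^{H^{(i)}}$ and $w_i=\one\{T_i(\omega_i,H^{(i)})=\infty\}/S_i^{H^{(i)}}$. Since $H^{(i)}$ does not depend on $\omega_i$, integration over $\omega_i$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
Define
\begin{align*}
Y_i(\omega,h)&=c_i+f_i\{O_i(\omega,h)\}-\one\{T_i(\omega,h)=\infty\}P_i^hf_i/S_i^h,\\
\Gamma_i^h(s)&=\int_{\{T_i(\omega,h)\le s\}}[c_i+f_i\{O_i(\omega,h)\}]\,d\mu_i(\omega),\qquad0\le s\le1 .
\end{align*}
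Let $h$ be a history whose times are all at most $t_0\in[0,1]$, and let $\mathcal R$ be the set of labels not in $h$. Put $\Omega=\prod_{i\in\mathcal R}\{\omega_i:T_i(\omega_i,h)>t_0\}$. On $\Omega$, let $H$ be the history obtained by continuing the construction from $h$. We claim that
\begin{equation}\label{eq:ind}
\int_\Omega\prod_{i\in\mathcal R}Y_i(\omega_i,H)\,\prod_{i\in\mathcal R}d\mu_i(\omega_i)=\prod_{i\in\mathcal R}\{c_i-\Gamma_i^h(t_0)\}.
\end{equation}
The case $h=\emptyset$, $t_0=0$ is the lemma.

We use induction on $|\mathcal R|$. The empty case is trivial. Let $\gamma_i$ be the finite complex measure on $(t_0,1]\cup\{\infty\}$ that equals $d\Gamma_i^h$ on $(t_0,1]$ and has mass $c_i-\Gamma_i^h(1)$ at $\infty$. Then $\gamma_i((s,\infty])=c_i-\Gamma_i^h(s)$ for $t_0\le s\le1$, so the right side of \eqref{eq:ind} is the total mass of $\gamma=\bigotimes_{i\in\mathcal R}\gamma_i$. We partition $\Omega$ according to the next infection, and match each piece with a piece of $\gamma$.

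Suppose first that $T_i(\omega_i,h)=\infty$ for all $i\in\mathcal R$. Then $H=h$ and the integral factorizes. Its $i$th factor is
\[
c_iS_i^h+\int_{\{T_i(\omega,h)=\infty\}}f_i\{O_i(\omega,h)\}\,d\mu_i(\omega)-P_i^hf_i=c_i-\Gamma_i^h(1).
\]
This piece therefore contributes the $\gamma$-mass of $(\infty,\ldots,\infty)$.

Suppose next that $\min_{i\in\mathcal R}T_i(\omega_i,h)$ is finite and is attained exactly on $\mathcal L\ne\emptyset$. Fix $(\omega_l)_{l\in\mathcal L}$ with a common time $s=T_l(\omega_l,h)$, and let $h'$ be $h$ with these triples added. We have $H_{<s}=h'_{<s}=h_{<s}$, so Assumption~\ref{ass:1} has two consequences. For $l\in\mathcal L$, $Y_l(\omega_l,H)=c_l+f_l\{O_l(\omega_l,h)\}$, whatever the remaining variables are. For $i\in\mathcal R\setminus\mathcal L$, the sets $\{T_i(\cdot,h)>s\}$ and $\{T_i(\cdot,h')>s\}$ coincide, and $\Gamma_i^{h'}(s)=\Gamma_i^h(s)$.

By the induction hypothesis at $(h',s)$, integration over the remaining variables gives the factor $\prod_{i\in\mathcal R\setminus\mathcal L}\gamma_i((s,\infty])$. Integration over $(\omega_l)_{l\in\mathcal L}$ then gives the $\gamma$-mass of the vectors whose minimum is finite and attained exactly on $\mathcal L$. Summing the pieces proves \eqref{eq:ind}.
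\end{proof}

Taking $c_i=c_l=0$ for two indices $i\ne l$, and $(c_j,f_j)=(1,0)$ for all others, shows that $E(D_if_i\,D_lf_l)=0$.

\section{Proofs of Theorems~\ref{thm:red}, \ref{thm:don}, and~\ref{thm:fixed}}
Write $\Dn=n^{-1/2}\sum_iD_i$, so that $\zeta_n=\Dn1$. By \eqref{eq:target}, $\sum_iw_i(P_i^H-P^*)=0$. Therefore
\begin{equation}\label{eq:GD}
\Gn f=\Dn f-\zeta_nP^*f=\Dn(f-Qf)-\zeta_n(P^*-Q)f .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Define the random signed measures
\[
Q_i=Q+K^{-1}\{D_i-(1-w_i)Q\}.
\]
Each has total mass one, because $D_i1=1-w_i$. If $w_i=0$, then $Q_i=(1-K^{-1})Q+K^{-1}\delta_{O_i}\ge0$. Otherwise $w_i\ge1$, and $Q_i\ge Q-P_i^H/(KS_i^H)\ge0$ by Assumption~\ref{ass:2}. Thus $Q_i$ is a probability measure.

Given $\omega_1,\ldots,\omega_n$, draw $O_i'\sim Q_i$ independently. For bounded $f_i$, Lemma~\ref{lem:mult} gives
\[
E\prod_if_i(O_i')=E\prod_i\{Qf_i+K^{-1}D_i(f_i-Qf_i)\}=\prod_iQf_i .
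\]
Hence the $O_i'$ are i.i.d.\ with law $Q$. By construction, $K\,E(\Gn'f\mid\omega_1,\ldots,\omega_n)=\Dn(f-Qf)$ for all $f$ simultaneously. Together with \eqref{eq:GD}, this proves \eqref{eq:red}.

The variables $1-w_i$ are orthogonal, and $Ew_i^2\le KEw_i=K$. Thus $E\zeta_n^2\le K$. Since $P^*\le KQ$,
\[
\{(P^*-Q)f\}^2\le P^*(f-Qf)^2\le K\,Q(f-Qf)^2=K\,E(\Gn'f)^2 .
\]
By this bound and conditional Jensen, the supremum over $\cF$ of each term in \eqref{eq:red} has $L_2$ norm at most $K\{E\sup_\cF(\Gn'f)^2\}^{1/2}$. This proves \eqref{eq:max}.
\end{proof}

We next record the product argument of \citet{mcleish}. For bounded real $f$, put $V_n=n^{-1}\sum_i(D_if)^2$. The variables $D_if$ are uniformly bounded. For a fixed complex $\lambda$ and large $n$, Taylor expansion gives
\begin{equation}\label{eq:prod}
\prod_i(1+\lambda n^{-1/2}D_if)=\exp\{\lambda\Dn f-\lambda^2V_n/2+O(n^{-1/2})\},
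\end{equation}
with a nonrandom bound on the remainder. The left side has mean one by Lemma~\ref{lem:mult}. For imaginary $\lambda$ all terms are bounded. Therefore $V_n\to v$ in probability implies $Ee^{\lambda\Dn f}\to e^{\lambda^2v/2}$, that is, $\Dn f\xrightarrow{d}N(0,v)$.

Also, under Assumption~\ref{ass:3}, \eqref{eq:max} gives $P^*f\to Pf$ in probability. If $Pf=0$, it follows from \eqref{eq:GD} that $\Gn f=\Dn f+o_P(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:don}]
Let $\cF_\delta=\{f-g:f,g\in\cF,\ Q(f-g)^2\le\delta^2\}$. A uniformly bounded $Q$-Donsker class is totally bounded in $L_2(Q)$ and satisfies $\lim_{\delta\to0}\limsup_nE\sup_{\cF_\delta}|\Gn'f|=0$ \citep[Sections~2.1.2 and~2.3]{vw}. By \eqref{eq:red},
\[
E\sup_{\cF_\delta}|\Gn f|\le K\,E\sup_{\cF_\delta}|\Gn'f|+K\delta .
\]
Thus $\Gn$ is asymptotically equicontinuous, which gives (i).

For (ii), it remains to find the finite-dimensional limits. By the Cram\'er--Wold device and $\Gn1=0$, it suffices to treat one bounded $f$ with $Pf=0$. Under random sampling, $D_if=f(O_i)-w_iP^*f$, where $w_i\le K$ and $P^*f=o_P(1)$. Hence $V_n=\Pn f^2+o_P(1)\to Pf^2$, and $\Gn f\xrightarrow{d}N(0,Pf^2)$.
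\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Fix $i$ and $h$. Abbreviate $f=f\{O_i(\omega,h)\}$, $T=T_i(\omega,h)$, and $S=S_i^h$, and let $y=f-\one(T=\infty)P_i^hf/S$. Put $m_1=\int_{T<\infty}f\,d\mu_i$ and $m_0=S^{-1}\int_{T=\infty}f\,d\mu_i$. On $\{T=\infty\}$ we have $y=f-m_0-m_1/S$. Since $m_1^2\le(1-S)\int_{T<\infty}f^2d\mu_i$,
\[
\int y^2d\mu_i=\int_{T<\infty}f^2d\mu_i+\int_{T=\infty}(f-m_0)^2d\mu_i+\frac{m_1^2}S\le\frac1S\int f^2d\mu_i .
\]
The bounded function $u_i(\omega,h)=y^2-f^2/s_0$ therefore has nonpositive $\mu_i$-integral for every $h$. On $\{T<\infty\}$ it is a function of the record, so it satisfies Assumption~\ref{ass:1} when used as a record itself. By the orthogonality in Lemma~\ref{lem:mult},
\[
V_n-\frac{\Pn f^2}{s_0}\le\frac1n\sum_i\Big\{u_i(\omega_i,H)-w_i\int u_i(\omega,H)\,d\mu_i(\omega)\Big\}=O_P(n^{-1/2}).
\]
Thus $V_n\le\sigma^2/s_0+o_P(1)$. For real $\lambda$ and large $n$, the product in \eqref{eq:prod} is positive with mean one. Markov's inequality with $\lambda=\pm x\sqrt{s_0}/\sigma$ gives the tail bound. The normal limit was shown after \eqref{eq:prod}, and the bound on $V_n$ gives $v\le\sigma^2/s_0$.
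\end{proof}

\section{Proofs of Theorems~\ref{thm:rate} and~\ref{thm:an}}
Constants $C$ depend only on $(\beta,d,J,L,c)$. Put $r_n=n^{-\beta/(2\beta+d)}$. The ranges of the $\Pi_q$ are nested and have dimension at most $C2^{qd}$. Taylor's theorem gives $\|\psi-\Pi_q\psi\|_2\le C2^{-q\beta}\|\psi\|_{C^\beta}$.

\subsection{The second-order remainder}
For a Lipschitz function $u$ on $[0,1]$, let $u(I)$ be its increment over an interval $I$, and set
\[
[u]_l=\Big\{\sum_{I\in\mathcal I_l}u(I)^2\Big\}^{1/2},\qquad\|u\|_*=|u(0)|+\sum_{l\ge0}(1+l)[u]_l .
\]
We have $[u]_l\le2^{-l/2}\mathrm{Lip}(u)$, and binary expansion gives $\|u\|_\infty\le\|u\|_*$. The next lemma uses the refinement argument familiar from Young integration \citep{young}.

\begin{lemma}\label{lem:alg}
For Lipschitz $u$ and $v$, both $\|uv\|_*$ and $\|\int_0^\cdot u\,dv\|_*$ are at most $2\|u\|_*\|v\|_*$.
\end{lemma}
\begin{proof}
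The first bound follows from $[uv]_l\le\|u\|_\infty[v]_l+\|v\|_\infty[u]_l$. For the second, splitting an interval into halves $I_-$ and $I_+$ changes the left Riemann sum by $u(I_-)v(I_+)$. Refine each $I\in\mathcal I_l$ repeatedly and apply the Cauchy--Schwarz inequality at each level. This gives
\[
\Big[\int_0^\cdot u\,dv\Big]_l\le\|u\|_\infty[v]_l+\sum_{l'>l}[u]_{l'}[v]_{l'} .
\]
Multiply by $1+l$, sum over $l$, and use $\sum_{l<l'}(1+l)\le(1+l')^2$.
\end{proof}

For $P,P'\in\cP$, define
\[
\eta(z)=\sum_a\Big\{|g'_{a,\infty}(z)-g_{a,\infty}(z)|+\sum_{j=0}^J\|G'_{a,j}(\cdot,z)-G_{a,j}(\cdot,z)\|_*\Big\}.
\]

\begin{lemma}\label{lem:rem}
We have $|\theta(P')-\theta(P)-(P'-P)\varphi_P|\le C\|\eta\|_2^2$ and $\|\eta\|_2\le C\{\cN(P'-P)+r_n\}$.
\end{lemma}
\begin{proof}
Let $\partial$ denote differentiation in $\epsilon$ along $P+\epsilon(P'-P)\in\cP$, $0\le\epsilon\le1$. Differentiation under the integrals is justified because the subdensities are bounded and $R_a\ge c$. We have
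\[
\partial F(t)=\sum_{j=1}^J\int_0^t\{\one(j=k)e^{-\Lambda(s)}-F(t)+F(s)\}\,d\partial\Lambda_j(s),\qquad
d\partial\Lambda_j=\frac{d\partial G_{a_j,j}-\partial R_{a_j}\,d\Lambda_j}{R_{a_j}}.
\]
At $\epsilon=0$, $\int\rho\,\partial F(t)\,dz$ is thus $P'-P$ applied to the first line of \eqref{eq:eif}. By the quotient rule, $\int F(t)\,\partial\rho\,dz$ is $P'-P$ applied to the second line. Hence $\partial\theta=(P'-P)\varphi_P$ at $\epsilon=0$.

The functions $G$ and $R$ are affine in $\epsilon$, with $\|\partial G\|_*+\|\partial R\|_*\le C\eta(z)$. The functions $G$, $1/R$, $\Lambda_j$, and $e^{-\Lambda}$ are uniformly bounded and Lipschitz in time, so their $\|\cdot\|_*$ norms are at most $C$. Apply Leibniz's rule and Lemma~\ref{lem:alg} in turn to $\Lambda_j=\int R^{-1}dG$, to $e^{-\Lambda}$, and to $F=\int e^{-\Lambda}d\Lambda_k$. For $i=1,2$, this gives
\[
\|\partial^i\Lambda_j\|_*+\|\partial^ie^{-\Lambda}\|_*+\|\partial^iF\|_*\le C\eta(z)^i .
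\]
Also $|\partial^i\rho|\le C\{\eta(z)+\overline\eta(x)\}^i$, where $\overline\eta(x)=\int\eta(z)\,dm$ and $\|\overline\eta\|_2\le\|\eta\|_2$. Therefore $|\partial^2\theta|\le C\|\eta\|_2^2$, and Taylor's theorem gives the first claim.

For the second, write $\dot G=G'_{a,j}-G_{a,j}$. For $I\in\mathcal I_l$, the function $z\mapsto\dot G(I,z)$ has $C^\beta$ norm at most $2L2^{-l}$. Split it into its projection by $\Pi_{q_n}$ and the remainder. This gives
\[
\Big\{\int[\dot G(\cdot,z)]_l^2\,dz\Big\}^{1/2}\le\min\big\{\cN_l(P'-P)+C2^{-l/2}r_n,\ 2L2^{-l/2}\big\}.
\]
Use the first bound for $l\le\lceil\log_2n\rceil$ and the second for larger $l$. The latter levels contribute at most $Cn^{-1/2}\log n\le Cr_n$. In the same way, $\|g'_{a,\infty}-g_{a,\infty}\|_2\le\cN_0(P'-P)+Cr_n$. Minkowski's inequality completes the proof.
\end{proof}

\subsection{The empirical process term}
For $\xi=(a,\delta,s)$, let $B_\xi=\one(A=a,\Delta=\delta,U\le s)$. Let $\nu$ be counting measure in $(a,\delta)$ times the measure in $s$ that adds unit atoms at $t$ and $1$ to Lebesgue measure on $(0,1]$. For every $P\in\cP$,
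\begin{equation}\label{eq:rep}
\varphi_P=\int B_\xi\,\psi_{P,\xi}(Z)\,d\nu(\xi),\qquad\|\psi_{P,\xi}\|_{C^\beta}\le C .
\end{equation}
To see this, substitute in \eqref{eq:eif} the identities
\begin{align*}
\one(U\le t)\,b_j(U,Z)&=\one(U\le t)\,b_j(t,Z)-\int_0^t\one(U\le s)\,\frac{\partial b_j}{\partial s}(s,Z)\,ds,\\
\int_0^{t\wedge U}b_j\,d\Lambda_j&=\int_0^t\{1-\one(U\le s)\}\,\frac{b_j\,g_{a_j,j}}{R_{a_j}}(s,Z)\,ds,
\end{align*}
together with $\one(A=a)=\sum_\delta B_{(a,\delta,1)}$. Each coefficient is formed from the subdensities by sums, products, integration in time or in $m$, exponentials, and reciprocals of functions bounded below by $c$. These operations preserve bounded subsets of $C^\beta$, which proves \eqref{eq:rep}.

Let $W_q=\Pi_q-\Pi_{q-1}$, with $\Pi_{-1}=0$, and let $(e_{q,b})$ be an orthonormal basis of its range. Since $\|W_q\psi_{P,\xi}\|_2\le C2^{-q\beta}$,
\[
\sup_{P\in\cP}|\Gn W_q\varphi_P|\le C2^{-q\beta}\int\Big[\sum_b\{\Gn(B_\xi e_{q,b})\}^2\Big]^{1/2}d\nu(\xi).
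\]
For a single function, \eqref{eq:max} gives $E(\Gn f)^2\le4K^2Qf^2$. Hence
\begin{equation}\label{eq:level}
E\sup_{P\in\cP}|\Gn W_q\varphi_P|\le C2^{-q(\beta-d/2)} .
\end{equation}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Write $\widehat\varphi=\varphi_{\widehat P}$. Then
\begin{align}
\widehat\theta-\theta(P^*)={}&n^{-1/2}\Gn\Pi_{q_n}\widehat\varphi+(P^*-\widehat P)(\Pi_{q_n}\widehat\varphi-\widehat\varphi)\notag\\
&+\{\theta(\widehat P)+(P^*-\widehat P)\widehat\varphi-\theta(P^*)\}.\label{eq:dec}
\end{align}
By \eqref{eq:level}, the first term has mean absolute value at most $Cn^{-1/2}\sum_{q\le q_n}2^{-q(\beta-d/2)}$. This is at most $Cn^{-1/2}$ if $\beta>d/2$, at most $Cr_n^2\log n$ if $\beta=d/2$, and at most $Cr_n^2$ if $\beta<d/2$.

For the second term, let $d_\xi(z)$ be the density of $Z$ under $P^*-\widehat P$ on $\{B_\xi=1\}$. Its $C^\beta$ norm is at most $2L$. By \eqref{eq:rep} and orthogonality, the term equals
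\[
-\int\big\langle d_\xi-\Pi_{q_n}d_\xi,\ \psi_{\widehat P,\xi}-\Pi_{q_n}\psi_{\widehat P,\xi}\big\rangle\,d\nu(\xi),
\]
which is at most $Cr_n^2$ in absolute value.

For the third term, the single-function bound gives $E\cN_l(\Pn-P^*)^2\le C2^{q_nd}/n\le Cr_n^2$ for every $l$, because the indicators at level $l$ sum to one. Hence $E\cN(\Pn-P^*)^2\le Cr_n^2(\log n)^4$. Since $P^*\in\cP$, we have $\cN(\widehat P-P^*)\le2\cN(\Pn-P^*)+1/n$. For the pair $(\widehat P,P^*)$, Lemma~\ref{lem:rem} now gives
\begin{equation}\label{eq:eta}
E\|\eta\|_2^2\le Cr_n^2(\log n)^4,
\end{equation}
and the same bound for the mean absolute value of the third term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:an}]
Because $\beta>d/2$, the last two terms in \eqref{eq:dec} are $o_P(n^{-1/2})$.

We first show that $\|\widehat\varphi-\varphi_P\|_\infty=o_P(1)$. By the Arzel\`a--Ascoli theorem, the vectors $(G_{a,j},g_{a,\infty})$ arising from $\cP$ have compact closure in the uniform norm. This closure is separated by the countably many continuous linear functionals that give the expectations of $B_\xi$ times a monomial in $Z$, with $s$ rational. These functionals therefore generate its topology. By Assumption~\ref{ass:3}, \eqref{eq:max}, and \eqref{eq:eta}, their values at $\widehat P$ converge in probability to their values at $P$. So the vector for $\widehat P$ converges uniformly, in probability, to that for $P$. Integration by parts shows that $\int_0^\cdot u\,dv$ is continuous under uniform convergence of uniformly bounded and uniformly Lipschitz $u$ and $v$. Thus $\Lambda_j$, $F$, $b_j$, and every term of \eqref{eq:eif} converge uniformly, as claimed. It follows that $\widehat\sigma^2=\Pn\varphi_P^2+o_P(1)=P\varphi_P^2+o_P(1)$.

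Now fix $q_0$. For $q_n\ge q_0$,
\[
\Gn(\Pi_{q_n}\widehat\varphi-\varphi_P)=\Gn\Pi_{q_0}(\widehat\varphi-\varphi_P)+\sum_{q_0<q\le q_n}\Gn W_q\widehat\varphi-\Gn(\varphi_P-\Pi_{q_0}\varphi_P).
\]
By \eqref{eq:level} and the single-function bound, the last two terms have mean absolute value at most $C2^{-q_0(\beta-d/2)}$.

By \eqref{eq:rep}, each $\Pi_{q_0}\varphi_{P'}$ with $P'\in\cP$ is a finite sum of fixed bounded functions of $(A,\Delta,Z)$, multiplied by functions of $U$ with uniformly bounded supremum and variation. Bounded monotone functions have $L_2$ bracketing entropy $O(1/\epsilon)$, so this class does too, and it is $Q$-Donsker \citep[Theorems~2.7.5 and~2.5.6]{vw}. Since $\Pi_{q_0}$ is a contraction in $L_2(Q)$, Theorem~\ref{thm:don}(i) shows that the first term is $o_P(1)$.

Letting $n\to\infty$ and then $q_0\to\infty$ proves the expansion. The normal limit follows from Theorem~\ref{thm:don}(ii) and $P\varphi_P=0$. The expansion and the uniform convergence of $\widehat\varphi$ hold for each $\ab$, so the conclusions extend to differences.
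\end{proof}

\section{Proof of Theorem~\ref{thm:low}}
Take $k=1$ without loss of generality. Only types $1$ and $2$ will occur, so we suppress $a_3,\ldots,a_J$.

\paragraph{A family of trials.}
Let $u$ and $v$ have $C^\beta$ norm at most $1/4$ and integrate to zero in $m$ for every $x$. Let $A$ be a fair coin. Let $Z$ have density $1$ given $A=0$, and density $1+u$ given $A=1$. Then $X$ is uniform and independent of $A$. Infections occur in two waves, driven by independent uniform variables in $\omega_i$.
\begin{enumerate}
\item A participant with $A=1$ has a type-2 infection with probability $\{1/2+u(Z)\}/\{1+u(Z)\}$, at a uniform time in $(0,t/2]$. No one with $A=0$ is infected in this wave.
\item Each remaining participant has a type-1 infection with probability $1/2+(-1)^Av(Z)$, at a uniform time in $(t/2,t]$.
\end{enumerate}
On the relevant time intervals, the nonzero subdensities are
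\[
g_{1,2}=\frac{\frac12+u}t,\quad g_{0,1}=\frac{\frac12+v}t,\quad g_{1,1}=\frac{\frac12-v}{2t},\quad g_{0,\infty}=\frac{\frac12-v}2,\quad g_{1,\infty}=\frac{\frac12+v}4 .
\]
The law therefore belongs to $\cP$. Formula \eqref{eq:theta} gives
\[
\theta^{(0,0,0)}=\tfrac12,\qquad\theta^{(1,0,0)}=\tfrac12+\langle u,v\rangle,\qquad\theta^{(1,1,0)}=\tfrac12-\langle u,v\rangle,\qquad\theta^{(1,1,1)}=\tfrac14 .
\]
Thus NME, NDE, and NCE equal $\langle u,v\rangle$, $-2\langle u,v\rangle$, and $\langle u,v\rangle-1/4$. It suffices to bound the risk of estimating $\langle u,v\rangle$.

We may let $v$ depend on the part of the history up to time $t/2$. Assumption~\ref{ass:1} and random sampling still hold, and $P^*$ is the law above with the realized $v$. Among those who escape the first wave, the subdensity of $Z$ is $1/2$ in arm $0$ and $1/4$ in arm $1$. \emph{It does not depend on $u$.}

\paragraph{The nonparametric term.}
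Fix a smooth function $\chi$ with compact support in $(0,1)^d$, with $\|\chi\|_2=1$ and $\int\chi\,dm=0$ for every $x$. Divide $[0,1]^d$ into $N^d$ equal cubes, where $N=\lceil n^{1/(2\beta+d)}\rceil$. Let $\chi_b$ be $\chi$ with its argument rescaled to cube $b$, so that $\|\chi_b\|_2^2=N^{-d}$. For sign vectors $\varepsilon$ and $\varepsilon'$, set
\[
u=\alpha\sum_b\varepsilon_b\chi_b,\qquad v=\alpha\sum_b\varepsilon_b'\chi_b,\qquad\alpha=c_0N^{-\beta}.
\]
Choose $c_0=c_0(\beta,d)\le1/4$ small enough for the required H\"older bounds. Give $\varepsilon$ the uniform prior, and let $\mathcal D$ denote the labels and records of the first-wave cases. Compare two mixtures of trials in $\mathcal T_n$.
\begin{enumerate}
\item[(a)] There is no contagion, and $\varepsilon'=\varepsilon$.
\item[(b)] At time $t/2$, $\varepsilon'$ is drawn afresh from the posterior law of $\varepsilon$ given $\mathcal D$. The draw is a function of $\mathcal D$ and of an independent uniform variable in the environment.
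\end{enumerate}
The pair $(\mathcal D,\varepsilon')$ has the same law under (a) and (b). Given this pair and $\varepsilon$, the other records have a law that does not depend on $\varepsilon$ and is the same in both cases. The observed data thus have \emph{identical} laws under the two mixtures.

Under (a), $\langle u,v\rangle=\alpha^2$. Under (b), $\varepsilon$ and $\varepsilon'$ are conditionally i.i.d.\ given $\mathcal D$, so
\[
E_{\rm(b)}\langle u,v\rangle=\alpha^2N^{-d}\sum_bE\{E(\varepsilon_b\mid\mathcal D)^2\}.
\]
The first-wave subdensity of $Z$ is $(1/2+u)/2\ge1/8$. Flipping $\varepsilon_b$ changes it by $\pm\alpha\chi_b$ and preserves its mass. The chi-squared divergence, and hence the Kullback--Leibler divergence, is at most $8\alpha^2N^{-d}$ per participant. First-wave outcomes are independent given $\varepsilon$. By Pinsker's inequality, the two laws of $\mathcal D$ are within total variation distance $2\alpha(n/N^d)^{1/2}\le2c_0\le1/2$. Consequently,
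\[
E\{E(\varepsilon_b\mid\mathcal D)^2\}\le E\big|E(\varepsilon_b\mid\mathcal D,\ \varepsilon_{b'},\,b'\ne b)\big|\le1/2 .
\]
Any integrable estimator $\widehat\gamma$ has the same mean under (a) and (b). It follows that
\[
E_{\rm(a)}|\widehat\gamma-\langle u,v\rangle|+E_{\rm(b)}|\widehat\gamma-\langle u,v\rangle|\ge\alpha^2-E_{\rm(b)}\langle u,v\rangle\ge\alpha^2/2 .
\]
Its maximum risk is therefore at least $\alpha^2/4$, which is at least a constant multiple of $n^{-2\beta/(2\beta+d)}$.

\paragraph{The parametric term.}
Take two trials without contagion, with $v=c_0\chi$ and $u=\pm c_0n^{-1/2}\chi$. Their laws differ only in $g_{1,2}$. By the same divergence calculation, the laws of the two samples are within total variation distance $1/2$. Their values of $\langle u,v\rangle$ differ by $2c_0^2n^{-1/2}$, so Le Cam's two-point bound gives a maximum risk of at least $c_0^2n^{-1/2}/2$. Combining the two bounds proves the theorem.\qed

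\end{document}
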